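\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bo}{\bar\omega}
\newcommand{\hX}{\widehat X}
\newcommand{\Ls}{L_{\mathrm s}}
\newcommand{\Lt}{L_{\mathrm t}}
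\newcommand{\TV}{\mathrm{TV}}
\newcommand{\rf}{\mathrm{ref}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Random walks in time-reversed random environments\\ beyond the perturbative regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study random walks with bounded jumps that move backwards in time through a stationary particle system. For the discrete time contact process we prove a law of large numbers and an annealed invariance principle for every supercritical parameter, every dimension and every local transition rule. We also determine exactly when the quenched invariance principle holds.

For the abstract population models of Birkner, \v Cern\'y and Depperschmidt we remove all assumptions on the walk except locality and finite range. The scaling limit is then a finite mixture of Brownian motions, and an example shows that this cannot be improved. Ellipticity in good blocks gives a single Brownian motion and a quenched invariance principle.

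\medskip\noindent
\textbf{Keywords:} Random walk; dynamic random environment; oriented percolation; quenched invariance principle; ancestral lineage.\\
\textbf{AMS MSC:} 60K37; 60K35; 60F17.
\end{abstract}

\section{Introduction}

Let $\eta=(\eta_n)_{n\in\Z}$ be a stationary process of particle configurations on $\Z^d$, updated locally with the help of independent noise. Let $X$ be a walk with bounded jumps whose $k$-th step is drawn from a law determined by $\eta$ near $(X_k,-k)$. The walk runs against the time of the medium, as an ancestral lineage in a spatial population does.

Birkner, \v Cern\'y and Depperschmidt \cite{BCD} obtained a law of large numbers and an annealed central limit theorem for such walks. Birkner, Depperschmidt and Schl\"uter \cite{BDS} added a quenched central limit theorem. Both papers are perturbative. The walk has to be symmetric, and in typical regions of the medium it has to be slow or close to a fixed symmetric random walk. Their theorems for the contact process also require its parameter $p$ to be close to $1$. The whole phase $p>p_c$ was treated in \cite{BCDG} for one particular walk, which steps uniformly on the backbone of the percolation cluster; see \cite{BBDS} for local limit theorems.

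Our main results remove these restrictions.
\begin{itemize}
\item For the contact process with any $p>p_c$, \emph{every} local walk has a deterministic speed and satisfies the annealed invariance principle (Theorem~\ref{thm:cp}). The quenched invariance principle holds as soon as the step is random in a fully occupied neighbourhood.
\item In the abstract set-up of \cite[Theorem~3.1]{BCD} we drop the assumptions of irreducibility, slowness and symmetry (Theorem~\ref{thm:block}). The walk then selects one of finitely many types, and each type has a speed and a Brownian limit. Example~\ref{ex:two} shows that several types can occur. There is only one if some displacement has probability bounded below in good blocks.
\item In both cases the quenched invariance principle holds with a non-zero covariance if and only if the mean quenched variance in equilibrium is unbounded (Theorem~\ref{thm:general}).
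\end{itemize}

We do not construct regeneration times. The main estimate, Lemma~\ref{lem:lag}, says that the noise in the time layers already passed determines the position of the walk, up to an error with exponential tails. Its proof sums over positions and not over paths, which is why no small parameter is needed. The estimate gives compactness for the transfer operator of the environment seen from the walk. The decomposition theorem of Lasota, Li and Yorke \cite{LLY} then applies, and we upgrade it to exponential convergence.

Transfer operators were used for walks in dynamic environments in \cite{DKL,DL}, and \cite{BV} proves annealed limit theorems under a path-wise mixing condition. These works assume mixing that is uniform in what the walk has observed. Without uniformity, laws of large numbers in $d=1$ are proved in \cite{BHT,Al}. Several of our tools are borrowed. The reduction of quenched statements to encounters of two walks follows \cite{BS,RS,DKL}, and we use a criterion from \cite{RS}. Forcing steps through auxiliary randomness is an idea of \cite{CZ}. The comparison with oriented percolation is that of \cite{BCD}.

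Section~\ref{sec:aux} develops the theory for an auxiliary model in which the jump law is an almost local function of i.i.d.\ noise. Section~\ref{sec:cp} treats the contact process and Section~\ref{sec:block} the abstract set-up. Section~\ref{sec:lbrw} applies the results to logistic branching random walks, and Section~\ref{sec:disc} lists what remains open.

\section{An auxiliary model}\label{sec:aux}

\subsection{Definition of the model and results}\label{ss:def}

In this section time runs in the direction of the walk. Let $\omega=(\omega(x,t):x\in\Z^d,\,t\ge0)$ be an i.i.d.\ field with values in a Polish space, realised on the product space $(\Omega,\Pr)$. The variables with a given $t$ form \emph{layer} $t$, and $\cF_r$ is generated by the layers $0,\dots,r-1$. Put $\theta_{x,t}\omega=\omega(x+\cdot\,,t+\cdot)$. We write $\|\cdot\|$ for the sup-norm, $|\cdot|$ for the Euclidean norm, $B_r=\{x\in\Z^d:\|x\|\le r\}$, and $\|\cdot\|_1$ for the norm of $L^1=L^1(\Omega,\Pr)$. Constants $c,C>0$ depend only on the model and may change from line to line.

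Fix an integer $R\ge1$. A \emph{kernel} is a measurable map $\kappa$ from $\Omega$ to the probability vectors on $B_R$. Under the quenched law $P_\omega$ the walk is the Markov chain with $X_0=0$ and
\[
P_\omega(X_{t+1}=x+z\mid X_t=x)=\kappa(\theta_{x,t}\omega)(z).
\]
We denote the annealed law by $\Pr$ as well, and by $\Pr_g$ if $\omega$ has density $g$. The environment seen from the walk, $\bo_n=\theta_{X_n,n}\omega$, is a Markov chain on $\Omega$.

\begin{assumption}[Quasi-locality]\label{ass:ql}
There are $C_0,c_0>0$ and kernels $\kappa^r$, $r\ge0$, such that $\kappa^r$ depends only on $\omega$ in $B_{C_0r}\times[0,r)$ and $\E\|\kappa-\kappa^r\|_\TV\le C_0e^{-c_0r}$.
\end{assumption}

\begin{theorem}[LLN, annealed and quenched invariance principles]\label{thm:general}
Let Assumption~\ref{ass:ql} hold. There are $q\ge1$, probability densities $f_1,\dots,f_q$, vectors $v_i$, covariance matrices $\Sigma_i$ and a random \emph{type} $I\in\{1,\dots,q\}$, with $\Pr(I=i)>0$ and $\Pr_{f_i}(I=i)=1$, such that the following holds.
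\begin{enumerate}
\item[(i)] $X_n/n\to v_I$ almost surely.
\item[(ii)] Under $\Pr(\cdot\mid I=i)$, the process $N^{-1/2}(X_{\lfloor Nt\rfloor}-Ntv_i)$, $t\ge0$, converges weakly in the Skorokhod space to a Brownian motion with covariance $\Sigma_i$.
\item[(iii)] Put $\sigma^i_n(a)=\E_{f_i}[\Var_\omega(a\cdot X_n)]$. For each $i$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\sup_n\sigma_n^i(a)=\infty$ for some $a\in\R^d$;
\item[(b)] $\Sigma_i\neq0$, and for almost every $\omega$ with $P_\omega(I=i)>0$ the convergence in (ii) holds under $P_\omega(\cdot\mid I=i)$.
\end{enumerate}
Moreover, $a^\top\Sigma_ia>0$ for every $a$ as in (a).
\item[(iv)] If $q=1$, the law of $\bo_n$ converges to $f_1\Pr$ in total variation, exponentially fast.
\end{enumerate}
\end{theorem}

Condition (a) excludes only those walks which, in equilibrium, stay within bounded mean square distance of a path determined by the environment.

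The next assumption is a criterion for $q=1$ and for (a). Given a non-empty set $\cE\subset B_R$ and $\delta>0$, call $(x,t)$ \emph{blocked} if $\kappa(\theta_{x,t}\omega)(z)<\delta$ for some $z\in\cE$.

\begin{assumption}[Patches]\label{ass:patch}
There are $\cE$ and $\delta$, $\cF_r$-measurable kernels $\kappa^r$ (possibly different from those above), an event $A\subset\Omega$ with $\Pr(A)>0$, and $\cF_b$-measurable probability densities $w_b\le\exp(Cb^{d+1})$ such that for all large $b$:
\begin{enumerate}
\item[(P1)] $\E\big[(w_b\circ\theta_{0,n})\,(\|\kappa-\kappa^r\|_\TV\circ\theta_{x,t})\big]\le Ce^{-cr}$ for all $x\in\Z^d$ and $n,t,r\ge0$.
\item[(P2)] On $\{w_b>0\}$, for $x\in B_{3Rb}$ and $1\le j\le b$,
\[\Pr\big((x,b-j)\text{ is blocked}\mid\cF_b\big)\le Ce^{-cj}.\]
\item[(P3)] On $\{w_b>0\}$, for $y\in B_{2Rb}$ and $z\in\cE$,
\[\textstyle\sum_{j=1}^b\Pr\big((y-jz,b-j)\text{ is blocked}\mid\cF_b,\ \theta_{y,b}\omega\in A\big)\le\frac13.\]
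\end{enumerate}
\end{assumption}

In words, one can insert a large patch in which the steps from $\cE$ are available, without destroying quasi-locality. If $\kappa(z)\ge\delta$ a.s.\ for all $z\in\cE$, one may take $w_b=1$ and $A=\Omega$.

\begin{theorem}[Uniqueness of the type and non-degeneracy]\label{thm:patch}
Under Assumptions~\ref{ass:ql} and~\ref{ass:patch} we have $q=1$, and $\sup_n\sigma^1_n(a)=\infty$ whenever $a\cdot z$ is not constant for $z\in\cE$. In particular, the quenched invariance principle holds if $|\cE|\ge2$, and $\Sigma_1$ is positive definite if $\cE$ lies in no affine hyperplane.
\end{theorem}

\subsection{Predicting the position of the walk}\label{ss:lag}

Let $V_0,V_1,\dots$ be i.i.d.\ uniform on $(0,1)$ and independent of $\omega$. Put $\cG_n=\cF_n\vee\sigma(V_t:t<n)$. Fix an ordering of $B_R$, and let $\Psi(k,\cdot)$ be the quantile function of a probability vector $k$. Then $\Pr(\Psi(k,V_0)\ne\Psi(k',V_0))\le|B_R|\,\|k-k'\|_\TV$. Define
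\[
\Delta(x,t)=\Psi(\kappa(\theta_{x,t}\omega),V_t),\qquad
\Delta^n(x,t)=\Psi(\kappa^{n-t}(\theta_{x,t}\omega),V_t)\quad(t<n).
\]
We realise the walk by $X_{t+1}=X_t+\Delta_t$ with $\Delta_t=\Delta(X_t,t)$. The \emph{prediction with horizon $n$} is the $\cG_n$-measurable path given by $\hX^n_0=0$ and $\hX^n_{t+1}=\hX^n_t+\Delta^n(\hX^n_t,t)$ for $t<n$.

The \emph{lag} $\Lambda_n$ is the largest $j\in\{1,\dots,n\}$ with $\Delta(X_{n-j},n-j)\neq\Delta^n(X_{n-j},n-j)$, and $0$ if there is none. Clearly
\begin{equation}\label{eq:pred}
\hX^n_t=X_t\ \text{ for }t\le n-\Lambda_n,\qquad\|\hX^n_n-X_n\|\le2R\Lambda_n .
\end{equation}
We use two classes of signed functions:
\begin{align*}
\cA_k&=\{g:\ g\text{ is $\cF_k$-measurable},\ \|g\|_1\le1,\ |g|\le e^k\},\\
\cD_j&=\{h:\ h\text{ is $\cF_j$-measurable},\ \|h\|_1\le1,\ |h|\le(4Rj+1)^d\}.
\end{align*}
Note that $1\in\cA_0$, and that $\cD_j\subset\cA_j$ for large $j$. Fix an integer $C_1\ge1+4/c_0$.

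\begin{lemma}[The lag has exponential tails]\label{lem:lag}
For all $k\ge0$, $g\in\cA_k$, $n\ge C_1k$ and $\ell\ge1$ we have $\E[|g|;\Lambda_n\ge\ell]\le Ce^{-c\ell}$.
\end{lemma}

\begin{proof}
Let $E_{t,j}$ be the event that $\Delta(x,t)\ne\Delta^{t+j}(x,t)$ for some $x\in\hX^t_t+B_{4Rj}$. The point $\hX^t_t$ is $\cG_t$-measurable, while $V_t$ and the layers from $t$ on are independent of $\cG_t$. Hence
\begin{equation}\label{eq:Etj}
\Pr(E_{t,j}\mid\cG_t)\le Cj^de^{-c_0j}.
\end{equation}

Suppose that $\Lambda_n\ge\ell$. Put $j_1=\Lambda_n$ and $t_1=n-j_1$. As long as $\Lambda_{t_m}\ge2j_m$, put $j_{m+1}=\Lambda_{t_m}$ and $t_{m+1}=t_m-j_{m+1}$. This procedure stops at some pair $(t,j)=(t_m,j_m)$. We have $j\ge\ell$ and $n-t=j_1+\dots+j_m\in[j,2j)$. By construction $\Delta(X_t,t)\ne\Delta^{t+j}(X_t,t)$ and $\Lambda_t<2j$. So $E_{t,j}$ occurs, by \eqref{eq:pred}.

If $t\ge k$, then $g$ is $\cG_t$-measurable and $\E[|g|;E_{t,j}]\le Cj^de^{-c_0j}$. If $t<k$, then $2j>n-k\ge4k/c_0$, so $|g|\le e^{c_0j/2}$. In both cases $\E[|g|;E_{t,j}]\le Cj^de^{-c_0j/2}$. Now sum over $j\ge\ell$ and over the at most $j$ possible values of $t$.
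\end{proof}

The next lemma uses only that $\kappa^r$ is $\cF_r$-measurable. Distances are taken in $L^1$.

\begin{lemma}\label{lem:reg}
Let $u$ be $\cG_n$-measurable with $\E|u|\le1$. The signed measure $\E[u;\bo_n\in\cdot\,]$ has a density $h$, and for $j\ge1$
\[
\dist(h,\cD_j)\le2\,\E\big[|u|;\max(\Lambda_n,\Lambda_{n+j})>j\big].
\]
\end{lemma}

\begin{proof}
A density exists because $\bo_n$ is one of finitely many shifts of $\omega$. Put $Z=\hX^n_n$ and $Y=\hX^{n+j}_n$. If both lags are at most $j$, then $Y=X_n$ and $Y-Z\in B_{2Rj}$. It therefore suffices to show that
\[
\sum_{y\in B_{2Rj}}\E[u;\ Y=Z+y,\ \theta_{Z+y,n}\omega\in\cdot\,]
\]
has a density in $\cD_j$. Its total variation is at most $1$. For fixed $y$, the field $\omega'=\theta_{Z+y,n}\omega$ has law $\Pr$ and is independent of $\cG_n$. Moreover, $Y$ is determined by $\cG_n$ and the first $j$ layers of $\omega'$. So the $y$-th term has density $\E[u\mathbf 1_{\{Y=Z+y\}}\mid\omega']$, which depends on the first $j$ layers only and is bounded by $1$.
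\end{proof}

\subsection{The environment seen from the walk}

For $g\in L^1$ let $\cL g$ be the density of $\E[g;\bo_1\in\cdot\,]$. Then $\cL$ is a Markov operator, that is, it is positive and preserves integrals. The density of $\E[g;\bo_n\in\cdot\,]$ is $\cL^ng$. By Lemmas~\ref{lem:lag} and~\ref{lem:reg} there are $C_2$ and $c_2\in(0,\frac12]$ such that
\begin{equation}\label{eq:reg}
\dist(\cL^ng,\cD_j)\le C_2e^{-c_2j}\qquad\text{for }g\in\cA_k,\ n\ge C_1k,\ j\ge1.
\end{equation}

We use the following theorem from \cite{LLY}. Let $\cL$ be a Markov operator, and suppose that there is a compact set $\cK\subset L^1$ with $\dist(\cL^ng,\cK)\to0$ for every probability density $g$. Then there are probability densities $f_1,\dots,f_q$ with disjoint supports which are permuted by $\cL$, and for each $g\in L^1$ there is $\Pi g$ in their linear span with $\|\cL^n(g-\Pi g)\|_1\to0$.

If $\tau$ is the order of the permutation, then $\Pi g=\lim_n\cL^{\tau n}g$. So $\Pi$ is a Markov operator and a projection, and it commutes with $\cL$. Write $\cR_n=\cL^n(1-\Pi)$ and $S_i=\{f_i>0\}$.

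\begin{proposition}\label{prop:gap}
This theorem applies to our operator $\cL$, and there is $\beta>0$ with
\begin{equation}\label{eq:gap}
\|\cR_ng\|_1\le Ce^{-\beta(n-C_1k)}\qquad\text{for all }n,k\ge0,\ g\in\cA_k .
\end{equation}
For each $f=f_i$ and $j\ge1$ there is an $\cF_j$-measurable probability density $f^{(j)}$ with
\begin{equation}\label{eq:fj}
f^{(j)}\le Cj^d,\qquad\|f-f^{(j)}\|_1\le Ce^{-cj}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} Write $\omega=(\alpha,\omega^+)$, where $\alpha$ consists of the first $j$ layers. For $\cF_j$-measurable $h$,
\[
\cL^jh(\omega')=\int h(\alpha)\sum_{y\in B_{Rj}}P_{(\alpha,\theta_{-y,0}\omega')}(X_j=y)\,\Pr(d\alpha).
\]
This integral operator has a bounded kernel, so it is Hilbert--Schmidt. Hence $\cK_j=\cL^j\cD_j$ is relatively compact in $L^1$. By \eqref{eq:reg},
\begin{equation}\label{eq:Kj}
\dist(\cL^ng,\cK_j)\le C_2e^{-c_2j}\qquad\text{for }g\in\cA_k,\ n\ge C_1k+j .
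\end{equation}
The set $\cK=\{h:\dist(h,\cK_j)\le C_2e^{-c_2j}\text{ for all }j\}$ is closed and totally bounded, hence compact. Every probability density $g$ is a limit of elements of $\bigcup_k\cA_k$. By \eqref{eq:Kj}, the sequence $(\cL^ng)$ is therefore totally bounded and all its limit points lie in $\cK$. Thus the theorem applies.

Passing to the limit in \eqref{eq:reg} gives $\dist(\cL^m\Pi g,\cD_j)\le C_2e^{-c_2j}$ for all $m\ge0$ and $g\in\bigcup_k\cA_k$. By approximation the same bound holds for $f_i=\Pi f_i$. Taking the positive part of an approximating function and adding a constant yields \eqref{eq:fj}.

\emph{Step 2.} The operators $\cR_n$ have norm at most $2$ and tend to $0$ pointwise, hence uniformly on each $\cK_j$. By \eqref{eq:Kj}, for every $\varepsilon>0$ there is therefore $n_0\ge1$ such that $\|\cR_{C_1k+n_0}g\|_1\le\varepsilon$ for all $k$ and $g\in\cA_k$.

\emph{Step 3.} Put $a_j=10C_2e^{-c_2j}$. Choose $j_0$ such that $\sum_{j\ge j_0}a_j\le\frac12$ and $4(4Rj+1)^d\le a_je^j$ for $j\ge j_0$. Take $n_0$ from Step~2 with $\varepsilon=C_2e^{-c_2j_0}$. Then choose $\beta>0$ with $\sum_{j\ge j_0}a_je^{\beta(C_1j+n_0)}\le1$.

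Let $g\in\cA_k$, $m=C_1k+n_0$ and $h=\cR_mg=\cL^mg-\cL^m\Pi g$. By \eqref{eq:reg} and Step~1 there are $h_j\in\cD_j-\cD_j$ with $\|h-h_j\|_1\le3C_2e^{-c_2j}$. Since $\|h\|_1\le\varepsilon$, telescoping gives
\[
h=h_{j_0}+\sum_{j>j_0}(h_j-h_{j-1})=\sum_{j\ge j_0}a_jg_j\qquad\text{with }g_j\in\cA_j .
\]
We prove $\|\cR_ng\|_1\le2e^{-\beta(n-C_1k-n_0)}$ by induction on $n$, simultaneously for all $k$ and $g\in\cA_k$. This is trivial for $n\le m$. For $n>m$,
\[
\|\cR_ng\|_1=\|\cR_{n-m}h\|_1\le\sum_{j\ge j_0}2a_je^{-\beta(n-m-C_1j-n_0)}\le2e^{-\beta(n-m)}.\qedhere
\]
\end{proof}

If we group $\tau$ layers into one, then $(X_{\tau n})_{n\ge0}$ is again a walk satisfying Assumption~\ref{ass:ql}, and its operator $\cL^\tau$ fixes every $f_i$. As the steps are bounded, it suffices to prove Theorem~\ref{thm:general} for this walk. \emph{Until the end of Section~\ref{ss:proof} we therefore assume $\tau=1$.}

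Fix $i$ and write $f=f_i$ and $\sigma_n=\sigma_n^i$. Let $\mathsf d(\omega)=\sum_zz\,\kappa(\omega)(z)$ be the local drift and put $v=\E_f[\mathsf d]$. Under $\Pr_f$ the chain $(\bo_n,\Delta_n)$ is stationary. By \eqref{eq:fj}, for every event $E$ and every $j\ge1$,
\begin{equation}\label{eq:ui}
\Pr_f(E)\le Cj^d\,\Pr(E)+Ce^{-cj}.
\end{equation}
In particular $\Pr_f(\Lambda_n\ge\ell)\le Ce^{-c\ell}$ for all $n$.

\begin{lemma}[Mixing in equilibrium]\label{lem:mix}\leavevmode
\begin{enumerate}
\item[(a)] If $u$ is $\cG_n$-measurable, $\varphi$ is a measurable function on $\Omega$, and $|u|,|\varphi|\le1$, then
\[\big|\E_f[u\,\varphi(\bo_{n+m})]-\E_f[u]\,\E_f[\varphi]\big|\le Ce^{-cm}.\]
\item[(b)] Under $\Pr_f$ the sequence $(\Delta_t)$ is strongly mixing with exponentially decaying coefficients. In particular $\E_f|X_n-nv|^2\le Cn$.
\item[(c)] Every moment of $\E_f[X_{n+m}\mid\cG_n]-X_n-mv$ under $\Pr_f$ is bounded uniformly in $n,m\ge0$.
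\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $u\ge0$ and that $m$ is large. Put $n'=n+\lfloor m/2\rfloor$ and $j=\lfloor m/(4C_1)\rfloor$. Let $h$ be the density of $\E_f[u;\bo_{n'}\in\cdot\,]$. Since $0\le h\le f$, we have $\Pi h=\E_f[u]f$. The weight $uf^{(j)}$ is $\cG_{n'}$-measurable and at most $Cj^d$. So Lemmas~\ref{lem:lag} and~\ref{lem:reg} and \eqref{eq:fj} give $\dist(h,\cD_j)\le Ce^{-cj}$. By \eqref{eq:gap}, $\|\cR_{n+m-n'}h\|_1\le Ce^{-cm}$, which is the claim.

(b) In an event determined by $X_0,\dots,X_n$ we may replace $X$ by $\hX^{n+m}$, at the cost of an error $\Pr_f(\Lambda_{n+m}>m)$. The new event belongs to $\cG_{n+m}$. Given $\omega$ and $(V_t)_{t<n+2m}$, an event determined by $(\Delta_t)_{t\ge n+2m}$ has probability of the form $\varphi(\bo_{n+2m})$. Now apply (a).

(c) The variable equals
\[
\big(\E_f[X_n\mid\cG_n]-X_n\big)+\sum_{k<m}\E_f[\mathsf d(\bo_{n+k})-v\mid\cG_n].
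\]
The first term has bounded moments by \eqref{eq:pred}, because $\hX^n_n$ is $\cG_n$-measurable. The $k$-th summand is bounded, and by (a) its mean absolute value is at most $Ce^{-ck}$. Minkowski's inequality completes the proof.
\end{proof}

\subsection{Two walks in the same environment}

Let $X'$ be a second walk in $\omega$, driven by an independent copy $V'$ of $V$. Put $D_n=X_n-X'_n$, so that $\sigma_n(a)=\frac12\E_f(a\cdot D_n)^2$. In this subsection $\cG_n$ also contains $(V'_t)_{t<n}$. By independence, Lemma~\ref{lem:mix} remains valid for both walks.

\begin{lemma}[Dichotomy]\label{lem:dich}
The sequence $\sigma_n(a)$ is non-decreasing. If it is unbounded, then $\liminf_n\sigma_n(a)/n>0$.
\end{lemma}

\begin{proof}
Let $|a|=1$. Given $\omega$ and $(V_t,V'_t)_{t<n}$, the two walks continue independently. By stationarity, the conditional variance of $a\cdot D_{n+m}$ has mean $2\sigma_m(a)$. Jensen's inequality and Lemma~\ref{lem:mix}(c) therefore give
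\[
\sigma_{n+m}(a)\ge\sigma_m(a)+\tfrac12\E_f\big[\E_f[a\cdot D_{n+m}\mid\cG_n]^2\big]
\ge\sigma_m(a)+\tfrac12\big(\sqrt{2\sigma_n(a)}-C\big)_+^2 ,
\]
with $C$ independent of $n$ and $m$. If $\sigma_n(a)$ is unbounded, fix $n$ for which the last term is positive and iterate.
\end{proof}

\begin{lemma}\label{lem:var}
If $\sigma_n(a)$ is unbounded for some $a$, then $\E_f|E_\omega X_N-Nv|^2\le CN^{3/4}$.
\end{lemma}

\begin{proof}
Let $|a|=1$, $\ell=\lceil N^{1/8}\rceil$ and $K=2(4R+C_0)$, with $N$ large. Call a quantity \emph{negligible} if it is $O(N^{-k})$ for every $k$.

\emph{Step 1.} We bound the number of close encounters:
\begin{equation}\label{eq:enc}
\sum_{n\le N}\Pr_f(\|D_n\|\le K\ell)\le C\ell\sqrt N .
\end{equation}
Consider the martingale $M_n=\E_f[D_N\mid\cG_n]$, $n\le N$. By Lemma~\ref{lem:mix}(c), the event $\Gamma=\{|M_n-D_n|\le\ell^{1/4}\text{ for all }n\le N\}$ fails with negligible probability. Put $\rho=2\sqrt d\,K\ell$ and $\Phi(x)=(\rho^2+|x|^2)^{1/2}$. This function is convex, and its Hessian is at least $(32\rho)^{-1}$ times the identity on $\{|x|\le3\rho\}$.

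For $n\le N-2\ell$ let
\[
H_n=\{|M_n|\le\rho\},\qquad y=M_{n+2\ell}-M_n,\qquad y_0=D_{n+2\ell}-D_n .
\]
We have $|y_0|\le\rho$. On $\Gamma$ this gives $|y|\le2\rho$ and $|y|^2\ge\frac12|y_0|^2-4\sqrt\ell$. The remainder $\Phi(M_n+y)-\Phi(M_n)-\nabla\Phi(M_n)\cdot y$ is non-negative, and it is at least $|y|^2/(64\rho)$ on $\Gamma\cap H_n$. Thus $\gamma_n=\E_f\Phi(M_n)$ satisfies, up to a negligible error,
\[
\gamma_{n+2\ell}-\gamma_n\ge\frac1{64\rho}\,\E_f\big[\tfrac12|y_0|^2-4\sqrt\ell;\,H_n\big].
\]

Let $\varphi(\omega)=\Var_\omega(a\cdot X_\ell)\le C\ell^2$. Conditioning on $\omega$, $V'$ and $(V_t)_{t<n+\ell}$ shows that $\E_f[|y_0|^2;H_n]\ge\E_f[\varphi(\bo_{n+\ell});H_n]$. By Lemma~\ref{lem:mix}(a), the right-hand side equals $\sigma_\ell(a)\Pr_f(H_n)$ up to a negligible error. Since $\sigma_\ell(a)\ge c\ell$ by Lemma~\ref{lem:dich}, we obtain
\[
\gamma_{n+2\ell}-\gamma_n\ge c\,\Pr_f(H_n)-N^{-2}.
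\]
The sequence $\gamma_n$ is non-decreasing, $\gamma_0\ge\rho$, and $\gamma_N\le\rho+\E_f|D_N|\le\rho+C\sqrt N$. Summing over $n$ gives $\sum_{n\le N}\Pr_f(|M_n|\le\rho)\le C\ell\sqrt N$. On $\Gamma$, the bound $\|D_n\|\le K\ell$ implies $|M_n|\le\rho$, so \eqref{eq:enc} follows.

\emph{Step 2.} We have
\[
\E_f|E_\omega X_N-Nv|^2=\sum_{s,t<N}c_{s,t},\qquad c_{s,t}=\E_f[(\Delta_s-v)\cdot(\Delta'_t-v)].
\]
By symmetry it is enough to consider $s\le t$. Let $\tilde X$ and $\tilde X'$ be the walks that use $\kappa^\ell$ in place of $\kappa$ at all times, with increments $\tilde\Delta_t$ and $\tilde\Delta'_t$. By a union bound and \eqref{eq:ui}, they agree with $X$ and $X'$ up to time $N$ except with negligible $\Pr_f$-probability. Replacing $f$ by $f^{(\ell)}$ also causes only negligible errors.

If $t\ge s+2\ell$, then $c_{s,t}$ is negligible by Lemma~\ref{lem:mix}(a), because $\tilde\Delta_s$ is $\cG_{s+\ell}$-measurable.

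Now let $2\ell\le s\le t<s+2\ell$ and $n=s-2\ell$. The event $H=\{\|\tilde X_n-\tilde X'_n\|>K\ell\}$ belongs to $\cG_{n+\ell}$. Given $\tilde X_n$, the increment $\tilde\Delta_s$ depends only on $V$ and on the noise within spatial distance $K\ell/2$ of $\tilde X_n$. The analogous statement holds for $\tilde\Delta'_t$. Under $\Pr_{f^{(\ell)}}$ and on $H$, the two increments are thus conditionally independent given $\cG_{n+\ell}$. On $H$ we may therefore replace $\tilde\Delta'_t-v$ by its conditional expectation, which is bounded and $\cG_{n+\ell}$-measurable. Returning to $\Pr_f$ and $\Delta_s$, Lemma~\ref{lem:mix}(a) shows that the contribution of $H$ is negligible. Hence $|c_{s,t}|\le C\,\Pr_f(\|D_n\|\le K\ell)$ up to a negligible error.

There are at most $C\ell^2$ remaining pairs. By \eqref{eq:enc} the whole sum is at most $C\ell^2\sqrt N\le CN^{3/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{ss:proof}

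Since $\cL f_i=f_i$, the chain $\bo_n$ almost surely stays in $S_i$ once it has entered it. The law of $\bo_n$ converges in total variation to $(\Pi1)\Pr$, a mixture of the measures $f_i\Pr$. So the chain almost surely enters one of the sets $S_i$, and we let $I$ be its index. Then $\Pr(I=i)\ge\Pr(S_i)>0$. Assertion (iv) is \eqref{eq:gap} with $g=1$.

A bounded stationary $\R^d$-valued sequence with exponentially decaying strong mixing coefficients satisfies the strong law and the invariance principle, with a possibly degenerate covariance; see \cite[Theorem~4]{KP}. By Lemma~\ref{lem:mix}(b), assertions (i) and (ii) therefore hold under $\Pr_{f_i}$, with $v_i=\E_{f_i}[\mathsf d]$ and $\Sigma_i=\lim_n\mathrm{Cov}_{f_i}(X_n)/n$. They carry over to $\Pr$ by the convergence in total variation, because finitely many initial steps do not matter.

We turn to (iii) and assume (a). Then $a^\top\Sigma_ia\ge\liminf_n\sigma_n^i(a)/n>0$ by Lemma~\ref{lem:dich}. We use \cite[Theorem~2]{RS}, which says the following. Consider a law on environments that is invariant and ergodic for the environment chain, under which the steps have finite second moments and mean $v$. If the second moment of $E_\omega X_n-nv$ is $O(n^{2\alpha})$ for some $\alpha<\frac12$, then the quenched invariance principle holds almost surely, with a deterministic covariance.

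We apply this to the walk $(X_n,n)$ on $\Z^{d+1}$. The stationary chain $(\bo_n,\Delta_n)$ under $\Pr_{f_i}$ is ergodic by Lemma~\ref{lem:mix}(a). Its extension to $n\in\Z$ determines an environment on all of $\Z^{d+1}$, whose law is invariant and ergodic. The moment condition is Lemma~\ref{lem:var}. So the quenched invariance principle holds for almost every $\omega\in S_i$, and averaging identifies the covariance as $\Sigma_i$. For almost every $\omega\in\Omega$, it then holds in each of the countably many shifts $\theta_{x,t}\omega$ that lie in $S_i$. Conditioning on the point at which the chain enters $S_i$ gives (b).

Conversely, assume (b) and choose $a$ with $a^\top\Sigma_ia>0$. Then $\Var_\omega(a\cdot X_n)\to\infty$ for almost every $\omega\in S_i$, and Fatou's lemma gives (a).\qed

\subsection{Proof of Theorem~\ref{thm:patch}}

Here $\tau$ is arbitrary again. We carry out the construction of Section~\ref{ss:lag} with the kernels $\kappa^r$ of Assumption~\ref{ass:patch}; Lemma~\ref{lem:reg} remains valid. Let $z_0,z_1\in\cE$ be the first and the last element in the ordering of $B_R$. (If $|\cE|=1$, only $z_0$ is needed.) At a point that is not blocked, $V_t<\delta$ forces the step $z_0$ and $V_t>1-\delta$ forces the step $z_1$.

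Let $b$ be large and $s=\lceil\sqrt b\,\rceil$. Let $n\ge b^{d+2}$ be minimal such that $\tau$ divides $n+b$. \emph{Negligible} now means $O(b^{-k})$ for every $k$.

\emph{Step 1: inserting a patch.} Fix $f=f_i$. Put $Y=\hX^n_n$, $W=w_b(\theta_{Y,n}\omega)$ and
\[
J_0=\{V_t<\delta\text{ for }n\le t<n+b\},\qquad J_1=\{V_t>1-\delta\text{ for }n\le t<n+b\}.
\]
For $k=0,1$ define the measures
\[
\Q_k=\delta^{-b}\mathbf 1_{J_k}Wf^{(n)}\,\Pr,\qquad\Q'_k=\delta^{-b}\mathbf 1_{J_k}Wf\,\Pr .
\]
Their total variation distance is at most $C\exp(Cb^{d+1}-cn)$, which is negligible. The measure $\Q_k$ is a probability measure with a $\cG_{n+b}$-measurable density, and under it $\theta_{Y,n}\omega$ has density $w_b$.

Let $\Gamma$ be the event on which
\begin{itemize}
\item $\Delta(x,t)=\Delta^{t+r}(x,t)$ for all $t<n+b$, $x\in B_{Rt}$ and $r\ge s$, and
\item no point of $(Y+B_{3Rb})\times[n,n+b-s]$ is blocked.
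\end{itemize}
Then $\Q_k(\Gamma^c)$ is negligible. For the second property this follows from (P2). For the first, note that $Wf^{(n)}\le Cn^d\sum_{y\in B_{Rn}}w_b\circ\theta_{y,n}$, and that conditioning on $J_k$ increases the probability of each single discrepancy by a factor of at most $1/\delta$. Now use (P1), translation invariance and a union bound.

On $\Gamma$ the lags $\Lambda_n$, $\Lambda_{n+b}$ and $\Lambda_{n+b+s}$ are at most $s$. In particular $\|X_n-Y\|\le2Rs\le Rb$ and $X_n=\hX^{n+b}_n$.

\emph{Step 2: there is only one type.} Put $Y'=\hX^{n+b}_n+bz_0$ and $\omega'=\theta_{Y',n+b}\omega$. Under $\Q_0$, the field $\omega'$ has law $\Pr$ and is independent of $\cG_{n+b}$. On $\Gamma$ we have $Y'-Y\in B_{2Rb}$. If in addition none of the points $(Y'-jz_0,n+b-j)$, $1\le j\le b$, is blocked, then the walk passes through all of them and $\bo_{n+b}=\omega'$. Conditioning on $\cG_{n+b}$ and using (P3), we get
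\[
\Q_0(\Gamma,\ \omega'\in A,\ \bo_{n+b}\ne\omega')\le\Pr(A)/3 .
\]
Since $\tau$ divides $n+b$, we have $\bo_{n+b}\in S_i$ almost surely under $\Pr_f$, and hence under $\Q'_0$. Letting $b\to\infty$ gives $\Pr(A\setminus S_i)\le\Pr(A)/3$ for every $i$. The sets $S_i$ are disjoint, so $q=1$ and $\tau=1$.

\emph{Step 3: the forced steps shift the mean.} We claim that, uniformly in $N\ge n+b$,
\begin{equation}\label{eq:shift}
\Q'_k[X_N-X_n-(N-n)v]=b(z_k-v)+O(s).
\end{equation}
On $\Gamma\cap J_k$ the steps at the times $n,\dots,n+b-s$ equal $z_k$. So the first $b$ steps contribute $b(z_k-v)+O(s)$. It remains to sum $\Q'_k[\mathsf d(\bo_{n+b+m})-v]$ over $m\ge0$.

By Lemma~\ref{lem:mix}(a), the $m$-th term is at most $C\exp(Cb^{d+1}-cm)$ in norm. So the sum over $m\ge n$ is negligible. For $m<n$ we replace $\Q'_k$ by $\Q_k$. By Lemma~\ref{lem:reg} and Step~1, the density of $\bo_{n+b}$ under $\Q_k$ is at negligible distance from $\cD_s\subset\cA_s$. By \eqref{eq:gap}, the $m$-th term is then at most $C\min\{1,e^{-\beta(m-C_1s)}\}$, up to a negligible error. These terms sum to $O(s)$, which proves \eqref{eq:shift}.

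\emph{Step 4: the quenched variance is unbounded.} Choose $z_0,z_1$ with $a\cdot z_0\ne a\cdot z_1$, and suppose that $\sigma_m(a)$ is bounded. Fix $b$ and put $M_m=\E_f[a\cdot X_N\mid\omega,(V_t)_{t<m}]$. By stationarity and monotonicity of $\sigma_m(a)$,
\[
\E_f(M_{n+b}-M_n)^2=\sigma_{N-n}(a)-\sigma_{N-n-b}(a)\to0\qquad(N\to\infty).
\]
Hence $\Q'_k[a\cdot X_N]=\Q'_k[M_{n+b}]=\Q'_k[M_n]+o(1)$. The measures $\Q'_0$ and $\Q'_1$ agree on $\sigma(\omega,(V_t)_{t<n})$. So $\Q'_0[a\cdot X_N]-\Q'_1[a\cdot X_N]\to0$ as $N\to\infty$. By \eqref{eq:shift}, however, this difference equals $b\,a\cdot(z_0-z_1)+O(\sqrt b)$ uniformly in $N$. For large $b$ this is a contradiction. The last assertions of the theorem follow from Theorem~\ref{thm:general}(iii).\qed

\section{The supercritical contact process}\label{sec:cp}

Let the $\omega(x,t)$ be Bernoulli variables with parameter $p$, and call $(x,t)$ \emph{open} if $\omega(x,t)=1$. A \emph{path} is a sequence of sites in consecutive layers whose spatial steps lie in $B_1$. Let $T$ be the number of sites in the longest open path starting at $(0,0)$.

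Call $(x,t)$ \emph{wet}, and put $\xi(x,t)=1$, if $T\circ\theta_{x,t}=\infty$. Otherwise call it \emph{dry} and put $\xi(x,t)=0$. Then $\eta_{-t}=\xi(\cdot,t)$ is the stationary discrete time contact process. The critical value $p_c$ is the threshold for $\Pr(T=\infty)>0$.

A kernel is \emph{local} if it is a function of $(\omega,\xi)$ restricted to a window $B_L\times\{0,\dots,L\}$. We write $\kappa^*$ for its value when all sites of the window are wet.

\begin{theorem}[Limit theorems in the whole supercritical phase]\label{thm:cp}
Let $d\ge1$ and $p>p_c$, and let $\kappa$ be any local kernel. Then Theorem~\ref{thm:general} holds with $q=1$. In particular, $X$ has a deterministic speed $v$ and satisfies the annealed invariance principle with a covariance $\Sigma$.

If $\kappa^*$ is not a point mass, then $\Sigma\neq0$ and the invariance principle holds under $P_\omega$ for almost every $\omega$. If the support of $\kappa^*$ lies in no affine hyperplane, then $\Sigma$ is positive definite.
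\end{theorem}

For a reflection invariant kernel we clearly have $v=0$. So the theorem contains \cite[Theorem~2.6]{BCD} and its quenched counterpart in \cite{BDS}, for a non-degenerate reference kernel. It also covers the walk of \cite{BCDG}.

Our input from percolation theory is the following bound, valid for all $p>p_c$; see \cite[Lemma~2.8]{BCD} and \cite[Lemma~A.1]{BCDG}:
\begin{equation}\label{eq:height}
\Pr(r\le T<\infty)\le Ce^{-cr}.
\end{equation}

\begin{lemma}\label{lem:perc}
Let $p>p_c$.
\begin{enumerate}
\item[(a)] The probability $\psi_j$ that all sites of $B_j\times\{0\}$ are dry is at most $Ce^{-cj}$.
\item[(b)] A bound of the form \eqref{eq:height} still holds if a deterministic set of sites is declared open, with constants that do not depend on this set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The event $\{T\ge j\}$ is $\cF_j$-measurable. If all sites of $B_j\times\{j\}$ are dry, then $T<\infty$. Hence $\psi_j\,\Pr(T\ge j)\le\Pr(j\le T<\infty)$, and $\Pr(T\ge j)\ge\Pr(T=\infty)>0$.

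(b) This is the usual restart argument, cf.\ \cite{Du}. Let $T^+$ be the value of $T$ in the modified configuration. Let $A_t$ be the set of $y$ for which there is a path from $(0,0)$ to $(y,t)$ whose sites before the last are open in the modified configuration. Then $A_t$ is $\cF_t$-measurable, and it is non-empty if and only if $T^+\ge t$.

Put $t_0=0$. If $t_k<\infty$ and $A_{t_k}\neq\emptyset$, pick $y\in A_{t_k}$ by a fixed rule and put $t_{k+1}=t_k+1+T(\theta_{y,t_k}\omega)$, using the unmodified configuration. The $t_k$ are stopping times. Until the procedure ends, their increments are independent copies of $1+T$. If some $t_k$ is infinite, then $T^+=\infty$. So $r\le T^+<\infty$ implies $r<t_k<\infty$ for some $k$, and
\[
\Pr(r\le T^+<\infty)\le e^{-cr}\sum_{k\ge1}\E[e^{c(1+T)};T<\infty]^k .
\]
For small $c$ the series converges, by \eqref{eq:height} and because $\Pr(T<\infty)<1$.
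\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cp}]
Let $\kappa^r$ be the value of $\kappa$ after all sites in the layers from $r$ on have been declared open. It depends only on $\omega$ in $B_{L+r}\times[0,r)$. For $r>L$ we have $\kappa^r=\kappa$ unless $r-L\le T\circ\theta_{x,t}<\infty$ for some site $(x,t)$ of the window. So Assumption~\ref{ass:ql} follows from \eqref{eq:height}.

To verify Assumption~\ref{ass:patch}, let $\cE$ be the support of $\kappa^*$ and $\delta$ its smallest atom. A point whose window is entirely wet is not blocked. Let $O_b$ be the event that all sites of $B_{(3R+1)b+L}\times[0,b)$ are open, and put $w_b=\mathbf 1_{O_b}/\Pr(O_b)$. Then (P1) follows from Lemma~\ref{lem:perc}(b).

Let $x\in B_{3Rb}$ and $L<j\le b$. On $O_b$, a site $(x',t')$ in the window of $(x,b-j)$ is wet as soon as one site of $(x'+B_{j-L})\times\{b\}$ is wet. On $O_b$, the event that $(x,b-j)$ is blocked is therefore contained in a decreasing event that depends on the layers from $b$ on and has probability at most $|B_L|\psi_{j-L}$. By Lemma~\ref{lem:perc}(a) this gives (P2).

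Choose $j_0\ge L$ with $\sum_{j>j_0}|B_L|\psi_{j-L}\le\frac13$. Let $A$ be the increasing event that all sites of $B_{Rj_0+L}\times\{0,\dots,L\}$ are wet. By Harris' inequality, $\Pr(A)>0$ and the terms with $j>j_0$ in (P3) sum to at most $\frac13$. The terms with $j\le j_0$ vanish. Indeed, each site in the window of $(y-jz,b-j)$ either lies in the wet box or is joined to it by a vertical open path. Now apply Theorems~\ref{thm:general} and~\ref{thm:patch}.
\end{proof}

\section{The abstract set-up}\label{sec:block}

We now take the environments of \cite[Section~3]{BCD}. The theorem is stated first, and its assumptions follow.

\begin{theorem}\label{thm:block}
For all $d$ and $K$ there is $\varepsilon_0(d,K)>0$ with the following property. Let Assumption~\ref{ass:env} hold with $\varepsilon_U\le\varepsilon_0$ and $\lceil R_\eta\Lt/\Ls\rceil+1\le K$, and let $X$ be any local walk in the stationary process $\eta$.
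\begin{enumerate}
\item[(i)] Theorem~\ref{thm:general} holds for $(X_{t\Lt})_{t\ge0}$. Its assertions (i)--(iii) therefore hold for $X$, with speeds $v_i/\Lt$ and covariances $\Sigma_i/\Lt$.
\item[(ii)] If Assumption~\ref{ass:ell} holds as well, then there is only one type. The quenched invariance principle holds if $|\cE|\ge2$, and the covariance is positive definite if $\cE$ lies in no affine hyperplane.
\end{enumerate}
\end{theorem}

Note that $\varepsilon_0$ does not depend on the walk.

\subsection{Assumptions for the environment and the walk}

Let $U=(U(x,n):x\in\Z^d,n\in\Z)$ be an i.i.d.\ field with values in a Polish space. A \emph{solution} is a sequence of configurations $\eta_n\in\Z_+^{\Z^d}$ in which $\eta_{n+1}(x)$ is a fixed measurable function of $\eta_n(x+\cdot)$ and $U(x+\cdot\,,n+1)$ restricted to $B_{R_\eta}$.

Fix scales $\Ls$ and $\Lt$, a set $G_\eta$ of configurations on $B_{2\Ls}$, and a set $G_U$ of noise configurations on $B_{4\Ls}\times\{1,\dots,\Lt\}$. We index blocks in the time direction of the walk. The block $(u,t)$ is \emph{open} if $U$ restricted to $(\Ls u+B_{4\Ls})\times(-(t+1)\Lt,-t\Lt]$ is in $G_U$, after translation. It is \emph{good} for a solution $\eta$ if, in addition, $\eta_{-(t+1)\Lt}$ restricted to $\Ls u+B_{2\Ls}$ is in $G_\eta$.

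The following is part of Assumptions~3.2 and~3.3 in \cite{BCD}.

\begin{assumption}[Good blocks spread and couple]\label{ass:env}\leavevmode
\begin{enumerate}
\item[(a)] A block is open with probability at least $1-\varepsilon_U$.
\item[(b)] If $(u,t)$ is good for $\eta$, then $\eta_{-t\Lt}$ restricted to $\Ls u'+B_{2\Ls}$ is in $G_\eta$ for all $u'\in u+B_1$.
\item[(c)] If $(u,t)$ is good for two solutions, then they agree on $\Ls u+B_{3\Ls}$ at time $-t\Lt$.
\item[(d)] There is a configuration $\eta^\rf$ whose restriction to each $\Ls u+B_{2\Ls}$ is in $G_\eta$.
\end{enumerate}
\end{assumption}

Let $\eta^r$ be the solution started from $\eta^\rf$ at time $-r\Lt$. As in \cite[Lemma~3.5]{BCD}, the stationary process is $\eta=\lim_r\eta^r$; the existence of the limit is shown below.

A \emph{local walk} has steps in some ball $B_{R_X}$. Given $\eta$, it is a Markov chain whose step from $x$ at time $k$ has a law that is a fixed function of $\eta_{-k}(x+\cdot)$ and $\eta_{-k-1}(x+\cdot)$ restricted to $B_{R_X}$.

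\begin{assumption}[Ellipticity in good blocks]\label{ass:ell}
There are a non-empty set $\cE\subset\Z^d$ and $\delta>0$ such that
\[
P_\eta(X_{(t+1)\Lt}=x+z\mid X_{t\Lt}=x)\ge\delta\qquad\text{for all }z\in\cE
\]
whenever $(u,t)$ is good for $\eta$ and $\|x-\Ls u\|\le\Ls/2$.
\end{assumption}

\begin{remark}[Comparison with earlier assumptions]
Part (i) of the theorem uses none of Assumptions~3.7, 3.9 and~3.11 of \cite{BCD}. In \cite{BDS} the law of the above displacement is required to be close in total variation to a fixed symmetric law. That implies Assumption~\ref{ass:ell}, with $\cE$ the support of this law, once the distance is less than its smallest atom.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:block}}

Put $\omega(x,t)=(U(x,-t\Lt-i))_{0\le i<\Lt}$, so that one layer of $\omega$ drives one layer of blocks.

\emph{Step 1: convergence.} Within a layer, the open blocks form a finitely dependent field, with a range that does not depend on the model. By \cite{LSS}, such a field dominates a Bernoulli field whose parameter $\tilde p$ tends to $1$ as $\varepsilon_U\to0$. Using the same coupling independently in each layer, we obtain an i.i.d.\ field $\tilde\omega$ such that $(u,t)$ is open whenever $\tilde\omega(u,t)=1$. The words wet and dry now refer to $\tilde\omega$. By \cite[Lemma~2.11]{BCD}, any $k$ given blocks in distinct layers are all dry with probability at most $\varepsilon^k$, where $\varepsilon\to0$ as $\tilde p\to1$.

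By (b) and (d), a wet block $(u,t)$ is good for every $\eta^r$ with $r>t$. Suppose that $t<r\le r'$ and that $\eta^r$ and $\eta^{r'}$ differ at $(x,-t\Lt)$. By (c), a block $(u_t,t)$ with $\Ls u_t$ nearest to $x$ is dry. By locality, the two solutions also differ at time $-(t+1)\Lt$ at a site within distance $R_\eta\Lt$ of $x$. Iterating gives dry blocks $(u_t,t),\dots,(u_{r-1},r-1)$ with $\|u_{i+1}-u_i\|\le K$. If $\varepsilon_0$ is so small that $(2K+1)^d\varepsilon\le e^{-1}$, then
\begin{equation}\label{eq:couple}
\Pr\big(\eta^r_{-t\Lt}(x)\ne\eta^{r'}_{-t\Lt}(x)\text{ for some }r'\ge r\big)\le e^{-(r-t)}.
\end{equation}
So $\eta=\lim_r\eta^r$ exists almost surely, and wet blocks are good for $\eta$.

\emph{Step 2: independence of the grid.} Translate the grid and $\eta^\rf$ by a unit coordinate vector $e$, and let $\eta'$ be the resulting limit. We show that $\eta'=\eta$. This means that $\eta$, as a function of $U$, commutes with all spatial shifts.

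Let $\chi$ be a configuration that agrees with $\eta^\rf$ on the balls $\Ls u+B_{2\Ls}$, $u\in12\Z^d$, and with the translate of $\eta^\rf$ on the balls $\Ls u+e+B_{2\Ls}$, $u\in6e+12\Z^d$. All these balls are disjoint. Start a solution from $\chi$ at time $-(r+7)\Lt$. If all blocks in $(u+B_6)\times\{r,\dots,r+6\}$ are open, then $(u,r)$ is good both for this solution and for $\eta^{r+7}$.

Take this event as the definition of openness in layer $r$, and declare all later layers open. The layers are still independent, finitely dependent and of high density. After decreasing $\varepsilon_0$, the argument of Step~1 shows that the solution started from $\chi$ converges in probability to $\eta$ as $r\to\infty$. The same argument on the translated grid shows that it converges to $\eta'$.

\emph{Step 3: quasi-locality.} By Step~2, $(X_{t\Lt})_{t\ge0}$ is a walk as in Section~\ref{ss:def}, with $R=R_X\Lt$. Its kernel $\kappa$ is a function of layer $0$ and of $\eta_{-\Lt}$, both restricted to a fixed ball. For $r\ge1$, computing this function from $\eta^r$ gives a kernel that depends only on $\omega$ in $B_{Cr}\times[0,r)$. So Assumption~\ref{ass:ql} follows from \eqref{eq:couple}. This proves (i).

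\emph{Step 4: patches.} Let $O_b$ be the event that $\tilde\omega=1$ on $B_{(3R+1)b}\times[0,b)$. Put $w_b=\Pr(O_b\mid\omega)/\Pr(O_b)$ and $A=\Omega$, and use the kernels $\kappa^r=\E[\kappa\mid\cF_r]$.

Conditioning on a time shift of $O_b$ keeps the layers independent and only increases $\tilde\omega$. So \eqref{eq:couple} remains true. It also remains true if we then resample the layers from $t+r$ on according to their original law. This resampling does not change $\eta^{t+r}$. Hence it changes the kernel at $(x,t)$ with probability at most $Ce^{-r}$. Averaging over the resampled layers gives (P1).

On $\{w_b>0\}$, all blocks in $B_{(3R+1)b}\times[0,b)$ are open. Let $x\in B_{3Rb}$, and let $\Ls u$ be nearest to $x$. By (b), the block $(u,b-j)$ is good unless all blocks of $(u+B_j)\times\{b\}$ are dry. By Assumption~\ref{ass:ell}, the point $(x,b-j)$ is therefore blocked with conditional probability at most $\psi_j$, computed for the parameter $\tilde p$. Lemma~\ref{lem:perc}(a) gives (P2). Each $\psi_j$ decreases to $0$ as $\tilde p\uparrow1$. By dominated convergence, $\sum_j\psi_j\le\frac13$ if $\varepsilon_0$ is small enough, which is (P3). Now (ii) follows from Theorem~\ref{thm:patch}.\qed

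\subsection{Several types can occur}

\begin{example}\label{ex:two}
Let $d=1$, and let the \emph{labels} $U(x,n)$ be uniform on $(0,1)$. We identify a configuration with a set of marked sites. A site is \emph{free} if neither it nor a neighbour is marked. A set is \emph{maximal} if its consecutive gaps are $2$ or $3$ and it leaves no site free.

Fix a large $k$. To construct $\eta_{n+1}$, start with no marks and proceed in two phases.
\begin{enumerate}
\item Run $k$ rounds of the parallel greedy algorithm. In each round, mark every free site whose label at time $n+1$ exceeds the labels of its free neighbours.
\item Colour $x$ with $0$ if $x\in\eta_n$, with $1$ if $x\notin\eta_n$ and $x-1\in\eta_n$, and with $2$ otherwise. For each colour in turn, mark all free sites of that colour.
\end{enumerate}
This rule has range $R_\eta\le2k+4$. If $\eta_n$ is maximal, then neighbours have different colours, so $\eta_{n+1}$ is maximal too. A site that is free after the first phase is the start of a monotone run of $k+1$ labels.

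Take $\Lt=1$, $\Ls=10k$ and $\eta^\rf=2\Z$. Let $G_\eta$ consist of the restrictions of maximal sets. Let $G_U$ say that the labels in $B_{4\Ls}$ are distinct and contain no monotone run of length $k+1$. In that case the first phase, which ignores $\eta_n$, determines $\eta_{n+1}$ on $B_{3\Ls}$. So Assumption~\ref{ass:env} holds with $K=2$ and $\varepsilon_U\le2(8\Ls+1)/(k+1)!$, and every $\eta_n$ is maximal.

Suppose the walk sits at a marked site of $\eta_{-t}$. Let it consider the nearest marked sites of $\eta_{-t-1}$ at distance at least $10$ to its left and to its right. From an unmarked site, let it consider the nearest unmarked sites of $\eta_{-t-1}$ strictly to its left and to its right. In both cases it jumps to one of the two, with probabilities chosen so that the mean step is zero.

The walk is a martingale which stays on marked sites for ever or on unmarked sites for ever, each with positive probability. The conditional variance of a step is at least $100$ in the first case and at most $4$ in the second. So the annealed limit of $X_n/\sqrt n$ is a mixture of normal laws which is not normal. If instead the walk always takes the right-hand option from marked sites and the left-hand option from unmarked sites, then its speed is random.
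\end{example}

\begin{remark}
The martingale in Example~\ref{ex:two} also satisfies Assumptions~3.7 and~3.9 of \cite{BCD}. Indeed, any pattern in $G_\eta$ is produced by giving its marked sites labels above $\frac12$ and the other sites labels below $\frac12$, and the steps are at most $12\le\Ls/4$. Its transition rule is reflection invariant, which is Assumption~3.11 of \cite{BCD} read as an identity in law. With this reading, a Gaussian limit in that set-up needs a further hypothesis, such as Assumption~\ref{ass:ell}.
\end{remark}

\section{Example: logistic branching random walks}\label{sec:lbrw}

Let $p=(p_x)$ be a symmetric aperiodic finite-range jump law whose support spans $\R^d$. Let $\lambda=(\lambda_x)$ be a symmetric non-negative competition kernel of finite range, and put
\[
F(y;\eta)=\eta(y)\Big(m-\sum_z\lambda_{z-y}\eta(z)\Big)^+ .
\]
In the model of \cite{BD}, given $\eta_n$, the variables $\eta_{n+1}(x)$ are independent and Poisson with means $\sum_yp_{x-y}F(y;\eta_n)$. At step $k$, the ancestral lineage jumps from $x$ to $y$ with probability proportional to $p_{x-y}F(y;\eta_{-k-1})$. We let it stay put if all these weights vanish.

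\begin{corollary}
Let $m\in(1,3)$, and let $\lambda$ satisfy the weak competition condition \cite[Assumption~4.2]{BCD}. For almost every realisation of the non-trivial stationary process with $\eta_0(0)>0$, the process $(X_{\lfloor Nt\rfloor}/\sqrt N)_{t\ge0}$ converges under $P_\eta$ to a Brownian motion with a deterministic positive definite covariance.
\end{corollary}

This is the functional version of the quenched central limit theorem of \cite{BDS}.

\begin{proof}
By \cite[Proposition~4.7]{BCD}, Assumption~\ref{ass:env} holds with $\varepsilon_U\to0$ as $\sum_x\lambda_x\to0$. The scales chosen in its proof tend to infinity with bounded ratio $\Lt/\Ls$, so $K$ stays bounded.

Step~5 of that proof shows that in a good block, within distance $2\Ls$ of its centre, the jump probabilities of the lineage are at least a fixed multiple of those of $p$. So Assumption~\ref{ass:ell} holds with $\cE$ the set of endpoints of $\Lt$-step $p$-paths from $0$ that stay in $B_{\Ls}$. Considering paths that go back and forth, we see that $\cE$ contains either $\pm z$ for all $z$ in the support of $p$, or $\pm2z$ for all such $z$. Hence $\cE$ lies in no affine hyperplane, and Theorem~\ref{thm:block}(ii) applies. The speed is $0$ by reflection symmetry.
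\end{proof}

\section{Discussion}\label{sec:disc}

\paragraph{Conditions on the environment.}
For the contact process no restriction beyond $p>p_c$ remains. In Theorem~\ref{thm:block} we still need $\varepsilon_U$ to be small, and for logistic branching random walks we still need weak competition. We do not prove Assumption~\ref{ass:ql} for that model whenever it survives. This is a question about the population alone: exponentially fast coupling from the past would give Theorem~\ref{thm:general} for all local walks.

\paragraph{The direction of time.}
The estimate \eqref{eq:Etj} uses that the kernel at time $t$ is independent of the layers that the walk has already passed. Walks that move in the same time direction as the medium are therefore not covered.

\end{document}
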